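# Sterile male mobility and pointwise feedback stabilization of a spatial Sterile Insect Technique model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reaction-diffusion model of the sterile insect technique (SIT) of Agbo Bidi, Almeida and Coron under pointwise feedback laws, for which the release at a point depends only on the populations at that point. Their stabilization theorem requires sterile and wild males to have the same diffusion coefficient, and they asked whether this is needed. We determine the required feedback gain, up to constant factors, for every ratio $\rho$ of these coefficients and every convex or bounded Lipschitz habitat. It is an explicit geometric quantity $\Gamma$, of order $\rho/\log\rho$ in the plane when $\rho$ is large. Above this threshold, extinction is globally exponentially stable, uniformly in the size of the habitat and in the carrying capacity. Below it, wild colonies can persist, even in a homogeneous plane. Consequently no continuous pointwise law works for all habitats and all diffusion coefficients. The same $\Gamma$ gives the worst-case number of sterile males per wild insect that any strategy must release.

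## 1. Introduction

The sterile insect technique suppresses a pest by releasing sterilized males that compete with wild males for mates. If the releases are tied to insect counts, they can fade out together with the population. For ODE models, such feedback laws have been obtained by comparison arguments [6, 7] and by backstepping [2]. With spatial dispersal, most results concern releases prescribed in advance. These include barriers [3], moving release zones [4, 15], releases in one of two patches [8], and the fixed profiles compared numerically in [11].

Agbo Bidi, Almeida and Coron [1] constructed a feedback law for a reaction-diffusion model. Their law is pointwise, so it needs no communication between distant places. They proved global exponential stability in $L^1$ on a bounded planar domain, when males are released everywhere and the diffusion coefficients $d_2$ of wild males and $d_3$ of sterile males are equal. This equality turns the diffusion terms of their Lyapunov function into a perfect square. It cannot be expected in the field, since sterilization affects mobility. Their simulations suggested that stability holds whatever $d_3$ is, and they asked for a proof. They also asked about releases restricted to a subset. We know of no later answer for their law.

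We show that the answer depends on one number $\Gamma$, which measures how quickly sterile males are diluted away from their release point. It depends on the habitat and on $\rho=d_3/d_2$. For large $\rho$ it is of order $\sqrt\rho$ on the line, $\rho/\log\rho$ in the plane, and $\rho$ in higher dimensions.

- A gain above $C\Gamma$ stabilizes extinction globally in every $L^q$ norm. The habitat may be unbounded, and the releases may be confined to a thick set. Thickness is necessary.
- A gain below $c\Gamma$ can fail. So can any strategy, pointwise or not, that releases fewer than $c\Gamma$ sterile males per wild insect. Pointwise feedback therefore has the optimal order of cost.
- The stabilization theorem of [1] becomes false if the hypothesis $d_2=d_3$ is deleted. It is restored by an explicit condition, which covers all the whole-domain simulations of [1].

The main stabilization proof uses no Lyapunov function. We show that the sterile males locally outnumber all but a small part of the females, which reduces the problem to a linear inequality. As in Bliman's work on the ODE model [6], our hypotheses are inequalities on the release rate, and in Section 5 we penalize only a shortage of sterile males. The failure mechanism is the long-range inhibition of Gierer and Meinhardt [12], with sterile males as the inhibitor. Thick sets come from the control theory of the heat equation [10, 14].

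Section 2 presents the model and defines $\Gamma$. Section 3 proves stabilization, and Section 4 proves the matching obstructions. Section 5 gives explicit conditions for the law of [1], and a law with memory that needs no knowledge of the parameters. Two technical proofs are in the appendices.

## 2. Reaction diffusion model and dilution of the sterile males

### 2.1. The control system

The habitat $\Omega\subset\mathbb R^N$ is a non-empty open set that is either convex, or bounded, connected and Lipschitz. Let $E$, $F$, $M$, $M_s$ be the densities of the aquatic phase, females, wild males and sterile males. We choose the unit of length so that $d_2=1$, and set $d=d_1/d_2>0$ and $\rho=d_3/d_2\ge0$, where $d_1$ is the diffusion coefficient of females. The model of [1] is

$$
\begin{cases}
\partial_tE=B\,(1-E/K(x))-\mu E,\qquad B:=\beta F\,\dfrac{M}{\kappa+M+\gamma M_s},\\
\partial_tF-d\Delta F=aE-\delta_FF,\\
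\partial_tM-\Delta M=bE-\delta_MM,\\
\partial_tM_s-\rho\Delta M_s=u-\delta_sM_s,
\end{cases}\tag{2.1}
$$

with Neumann boundary conditions. In the notation of [1], $\beta=\beta_E$, $a=\nu\nu_E$, $b=(1-\nu)\nu_E$, $\mu=\nu_E+\delta_E$ and $\kappa=1/\eta$. These constants, $\gamma$ and the death rates are positive. The carrying capacity $K$ is measurable with $\inf K>0$, and $u\ge0$ is the release rate. The basic offspring number is $R=\beta a/(\mu\delta_F)$.

We write $w=(E,F,M)$ for the wild population, $\|w\|_q$ for the sum of the $L^q(\Omega)$ norms of its components, and $w^0=w(0)$. Let

$$S_1(t)=e^{-\delta_Ft}e^{dt\Delta},\quad S_2(t)=e^{-\delta_Mt}e^{t\Delta},\quad S_3(t)=e^{-\delta_st}e^{\rho t\Delta},\quad (S*f)(t)=\int_0^tS(\tau)f(t-\tau)\,d\tau .$$

**Definition 2.1.** Let $q\in[1,\infty]$. An *$L^q$ trajectory* is a nonnegative $(E,F,M,M_s,u)$ on $[0,\infty)\times\Omega$ with the following properties. The state is locally bounded in time, and $u$ locally integrable in time, with values in $L^q$. The first equation of (2.1) holds as an ODE for almost every $x$. Finally,

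$$F=S_1F^0+aS_1*E,\qquad M=S_2M^0+bS_2*E,\qquad M_s=S_3M_s^0+S_3*u .$$

The weak solutions of [1] are $L^1$ trajectories. A *pointwise law* on a measurable set $\omega\subset\Omega$ is a feedback $u=\mathbf 1_\omega\,\mathcal U(E,F,M,M_s)$. If $\mathcal U\ge0$ is locally Lipschitz with linear growth, each bounded datum has a unique global $L^\infty$ trajectory, by the contraction principle and the bound $B\le\beta F$. Our estimates hold for every trajectory, so uniqueness is never needed.

### 2.2. The dilution factor

Let $\Omega(x,r)=\{y\in\Omega:|y-x|<r\}$ and $V(x,r)=|\Omega(x,r)|$. The Neumann heat kernel $p(t,x,y)$ is symmetric and has integral one. There is $C_\Omega\ge1$ such that, for all $x,y\in\Omega$ and $r,t>0$,

$$V(x,2r)\le C_\Omega V(x,r),\qquad 
\frac{e^{-C_\Omega|x-y|^2/t}}{C_\Omega V(x,\sqrt t)}\le p(t,x,y)\le\frac{C_\Omega e^{-|x-y|^2/(C_\Omega t)}}{V(x,\sqrt t)},\tag{2.2}$$

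$$\|t\,\partial_te^{t\Delta}\|_{L^1\to L^1}\le C_\Omega .\tag{2.3}$$

See [13, 17] for (2.2) and [9] for the kernel bound that gives (2.3). The constant $C_\Omega$ is invariant under dilations of $\Omega$. For convex $\Omega$ it depends only on $N$, because the doubling and Poincaré constants do.

Unless stated otherwise, $c,C>0$ depend only on $N$, $C_\Omega$, $\beta,a,b,\mu,\gamma,\delta_F,\delta_M,\delta_s,d$, and on auxiliary parameters already fixed. They do not depend on $\rho$, $\kappa$ or $K$.

By doubling, $V(x,r)$ and $V(y,r')$ are comparable when $|x-y|$, $r$, $r'$, $1/r$ and $1/r'$ are bounded. Summing over dyadic annuli also gives

$$\int_{|x-y|\ge L}p(t,x,y)\,dy\le Ce^{-cL^2/t},\qquad \int|x-y|\,p(t,x,y)\,dy\le C\sqrt t .\tag{2.4}$$

We define the *dilution factor* $\Gamma$ by

$$h(x,t)=\frac{V(x,1)}{V(x,1+\sqrt t)},\qquad \Gamma(x)=\Big(\int_0^1h(x,\rho s)\,ds\Big)^{-1},\qquad \Gamma=\sup_{x\in\Omega}\Gamma(x).\tag{2.5}$$

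Roughly, $1/\Gamma(x)$ is the time that a sterile male released at $x$ spends within the dispersal range of a wild male born at $x$. The function $h$ is nonincreasing in $t$, and $h\ge1/C_\Omega$ for $t\le1$. Hence $1\le\Gamma\le C(1+\rho)$. For $\Omega=\mathbb R^N$,

$$\Gamma\asymp\sqrt{1+\rho}\ \ (N=1),\qquad \Gamma\asymp\frac{1+\rho}{\log(2+\rho)}\ \ (N=2),\qquad \Gamma\asymp1+\rho\ \ (N\ge3).\tag{2.6}$$

A convex habitat has a factor at most that of $\mathbb R^N$, with equality if it contains a ball of radius $1+\sqrt\rho$.

The release set $\omega$ is *thick* if there are $L_0\ge1$ and $\vartheta>0$ such that $|\omega\cap\Omega(x,L_0)|\ge\vartheta V(x,L_0)$ for all $x\in\Omega$. For bounded $\Omega$ this just means $|\omega|>0$. We use the following assumption.

**(A)** Either $\omega=\Omega$ and $\rho\ge0$ (and we set $L_0=1$), or $\omega$ is thick and $\rho\ge\rho_0>0$.

Whenever (A) is assumed, constants may depend on $L_0$, $\vartheta$ and $\rho_0$.

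**Lemma 2.2.** *(i) For $r\ge1$, $\delta>0$ and $x_0\in\Omega$, one has $(\delta-\rho\Delta)^{-1}\mathbf 1_{\Omega(x_0,r)}\le C_{r,\delta}/\Gamma(x_0)$ in $\Omega$.*

*(ii) Under (A), for $0<\sigma\le1$ and $x\in\Omega$,*

$$\int_0^\sigma\big(e^{\rho s\Delta}\mathbf 1_{\omega\cap\Omega(x,L_0)}\big)(x)\,ds\ge c_\sigma/\Gamma .$$

*Proof.* (i) We have $e^{t\Delta}\mathbf 1_{\Omega(x_0,r)}\le C_rh(x_0,t)$. This is clear for $t\le1$. For $t\ge1$ it follows from $p(t,x,y)\le C_\Omega/V(y,\sqrt t)$ and doubling. Take $t=\rho s$, integrate against $e^{-\delta s}$, and use the monotonicity of $h$.

(ii) By monotonicity, $\int_0^\sigma h(x,\rho s)\,ds\ge\sigma/\Gamma$. Suppose first that $\omega=\Omega$. Integrating the lower bound of (2.2) over $\Omega(x,\min\{1,\sqrt{\rho s}\})$ shows that the integrand in (ii) is at least $c\,h(x,\rho s)$. For $\rho=0$ it equals one.

In the thick case, let $s_0=\frac12\min\{\sigma,1/\rho\}$. For $s\ge s_0$ we have $\rho s\ge\frac12\min\{\sigma\rho_0,1\}$, so (2.2) again bounds the integrand below by $c_\sigma h(x,\rho s)$. The interval $[0,s_0]$ can be discarded, since

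$$\int_0^{s_0}h(x,\rho s)\,ds\le s_0\le C_\Omega\int_{s_0}^{2s_0}h(x,\rho s)\,ds .\qquad\square$$

We also need a standard form of Kato's inequality.

**Lemma 2.3.** *Let $\delta\ge0$ and let $z$ be the Duhamel solution of $\partial_tz-\rho\Delta z+\delta z=f$ on $[t_0,t_1]$, with $z(t_0)$ and $f$ integrable. Then*

$$\|z(t_1)_+\|_1\le\|z(t_0)_+\|_1+\iint_{\{z>0\}}f .$$

*Proof.* For regular data, multiply by $\min\{nz_+,1\}$, integrate, and drop the two nonnegative terms. The resulting inequality extends to integrable data by density. Then let $n\to\infty$. $\square$

## 3. Stabilization by pointwise feedback

**Theorem 3.1.** *Assume (A) and let $0<\lambda<\min\{\mu,\delta_F,\delta_M,\delta_s\}$. There is $C$ such that the following holds for every $q\in[1,\infty]$. If an $L^q$ trajectory satisfies*

$$u\ge k\,\mathbf 1_\omega\min\{F,M\}\Big(\frac M{\kappa+M}\Big)^2\qquad\text{with }k\ge C\,\Gamma,\tag{3.1}$$

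*then*

$$\|w(t)\|_q\le Ce^{-\lambda t}\|w^0\|_q\qquad\forall t\ge0 .\tag{3.2}$$

*If moreover $u\le k'(E+F+M)$, then*

$$\|M_s(t)\|_q\le e^{-\delta_st}\|M_s^0\|_q+Ck'e^{-\lambda t}\|w^0\|_q,\qquad \int_0^\infty\|u(t)\|_q\,dt\le Ck'\|w^0\|_q .\tag{3.3}$$

The theorem applies to $u=k\mathbf 1_\omega M$, to $u=k\mathbf 1_\omega F$ and, as shown in Section 5, to the law of [1]. With $q=\infty$ it clears a fully infested plane. With $q=1$ it bounds the total release by a multiple of the initial population.

*Proof.* **Step 1: splitting the females.** For $0<\sigma\le1$, $T\ge2$ and $L\ge L_0$, let $J_t=[2\sigma,T]\cap[0,t]$ and

$$F^\sharp(t,x)=a\int_{J_t}e^{-\delta_F\tau}\int_{\Omega(x,L)}p(d\tau,x,y)E(t-\tau,y)\,dy\,d\tau,\qquad F^\flat=F-F^\sharp\ge0 .$$

Thus $F^\sharp$ counts the females of moderate age that emerged near $x$. By (2.4) and Schur's test,

$$\|F^\flat(t)\|_q\le e^{-\delta_Ft}\|F^0\|_q+\int_0^t\chi(\tau)\|E(t-\tau)\|_q\,d\tau ,$$

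where $\chi(\tau)=Ce^{-cL^2/T}$ on $[2\sigma,T]$ and $\chi(\tau)=ae^{-\delta_F\tau}$ elsewhere. Fix $\sigma$ small, $T$ large, then $L$ large, and fix $\varepsilon>0$, so that

$$\beta\int_0^\infty e^{\lambda\tau}\chi(\tau)\,d\tau+\frac{\varepsilon b}{\delta_M-\lambda}\le\frac{\mu-\lambda}2 .\tag{3.4}$$

**Step 2: the sterile males dominate $F^\sharp$.** We claim that, if $k/\Gamma$ is large enough,

$$\beta F^\sharp\le\varepsilon(\kappa+\gamma M_s).\tag{3.5}$$

Fix $(t,x)$ such that $\beta F^\sharp(t,x)>\varepsilon\kappa$, since otherwise there is nothing to prove. In particular $t>2\sigma$. Set

$$\Phi=\frac1{V(x,1)}\int_{J_t}\int_{\Omega(x,L)}E(t-\tau,y)\,dy\,d\tau .$$

By (2.2), $F^\sharp(t,x)\le C\Phi$, and hence $\Phi\ge c\kappa$.

Let $0\le s\le\sigma$ and $z\in\Omega(x,L)$. For $\tau\in J_t$ and $y\in\Omega(x,L)$ we have $\tau-s\in[\sigma,T]$ and $|z-y|\le2L$. So $p(\tau-s,z,y)$ and $p(d(\tau-s),z,y)$ are both at least $c/V(x,1)$. The Duhamel formulas give

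$$\min\{F,M\}(t-s,z)\ge c\Phi\ge c'\kappa .$$

By (3.1), $u(t-s,z)\ge ck\Phi\,\mathbf 1_\omega(z)$. Lemma 2.2(ii) now yields

$$M_s(t,x)\ge c\,k\,\Phi/\Gamma\ge c'(k/\Gamma)F^\sharp(t,x),$$

which proves (3.5).

**Step 3: a linear inequality.** By (3.5),

$$B\le\beta F^\flat+\frac{\beta F^\sharp}{\kappa+\gamma M_s}\,M\le\beta F^\flat+\varepsilon M .$$

Let $Y(t)=\sup_{s\le t}e^{\lambda s}\|E(s)\|_q$. From (3.4) and the Duhamel formula for $M$,

$$e^{\lambda t}\|B(t)\|_q\le C\|w^0\|_q+\tfrac12(\mu-\lambda)Y(t).$$

Since $E\ge0$ and $\partial_tE+\mu E\le B$, it follows that $Y(t)\le C\|w^0\|_q+Y(t)/2$. This proves (3.2) for $E$. The remaining estimates follow from the Duhamel formulas. $\square$

**Remark 3.2.** No rate above $\min\{\mu,\delta_F,\delta_M,\delta_s\}$ is possible, since releases do not shorten the life of any insect. The proof also applies without Allee effect ($\kappa=0$, with $B=0$ where $M=0$). It uses only (2.2), symmetry and conservation of mass. So the three Laplacians may be replaced by three different operators $\nabla\cdot(A_i(x)\nabla)$ with symmetric, measurable, uniformly elliptic coefficients.

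## 4. Obstructions to stabilization

In this section $R>1$. We say that the wild population *persists* if $\inf_{t\ge0}\int_DE(t)>0$ for some bounded set $D$.

### 4.1. Persistent colonies

The next lemma, proved in Appendix A, constructs a colony that survives as long as few sterile males reach it.

**Lemma 4.1.** *There are constants $r,A\ge1$ and $c_0>0$ with the following property. For $x_0\in\Omega$ and $D=\Omega(x_0,r)$, there is a function $\underline E$, vanishing outside $D$, with $0\le\underline E\le A\kappa$, such that the wild population persists along every trajectory satisfying $K\ge A\kappa$ on $D$,*

$$w^0=\big(\underline E,\ a(\delta_F-d\Delta)^{-1}\underline E,\ b(\delta_M-\Delta)^{-1}\underline E\big),\tag{4.1}$$

*and*

$$\int_0^\infty\!\!\int_D(\gamma M_s-\kappa)_+\le c_0\,\kappa V(x_0,1).\tag{4.2}$$

**Theorem 4.2.** *There is $c>0$ such that, for every $\rho\ge0$, one can find a bounded continuous $K$ with $\inf K>0$, and a datum with $w^0\in L^1\cap L^\infty$ and $M_s^0=0$, for which the wild population persists in each of the following cases.*

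*(i) The control is arbitrary and $\int_0^\infty\!\int_\Omega u\le c\,\Gamma\|w^0\|_1$.*

*(ii) The control satisfies $u\le c\,\Gamma\,(E+F+M)$.*

*(iii) The habitat is bounded, the trajectory is an $L^\infty$ trajectory, and $u=\mathcal U(E,F,M,M_s)$, where $\mathcal U$ is continuous and*

$$\mathcal U(0,0,0,s)<\delta_ss\qquad\forall s>0 .\tag{4.3}$$

*In this case we require $\Gamma\ge\Gamma_0$, where $\Gamma_0$ depends also on $\mathcal U$ and $\kappa$.*

Condition (4.3) is necessary for $M_s$ to tend to zero in the absence of wild insects. For $\rho$ large and $\Omega$ a large disc, $\Gamma$ is as large as we wish. Hence (iii) shows that no continuous pointwise law stabilizes (2.1) for all habitats and all diffusion coefficients.

*Proof.* Choose $x_0$ with $\Gamma(x_0)\ge\Gamma/2$. Take the datum (4.1) and

$$K(x)=\max\big\{A\kappa\min\{1,(r+1-|x-x_0|)_+\},\ \kappa/\Gamma\big\}.$$

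This describes one breeding site in a poor background. In each case we verify (4.2).

(i) By symmetry of the kernel and Lemma 2.2(i),

$$\int_0^\infty\!\!\int_DM_s=\int_0^\infty\!\!\int_\Omega u\,(\delta_s-\rho\Delta)^{-1}\mathbf 1_D\le\frac C\Gamma\int_0^\infty\!\!\int_\Omega u .$$

Since $\|w^0\|_1\le C\kappa V(x_0,1)$, (4.2) holds for $c$ small.

(ii) The bound $E\le K$ is preserved in time. The Duhamel formulas then give

$$E+F+M\le W:=K+a(\delta_F-d\Delta)^{-1}K+b(\delta_M-\Delta)^{-1}K\le C\kappa .$$

The resolvents commute, so Lemma 2.2(i) yields

$$(\delta-\rho\Delta)^{-1}W\le C_\delta\,\kappa/\Gamma\qquad\forall\delta>0 .\tag{4.4}$$

Therefore $M_s\le Cc\kappa$, and $\gamma M_s\le\kappa$ for $c$ small.

(iii) Let $s_1=\kappa/\gamma$. By (4.3) and uniform continuity, there are $\delta,k>0$ such that

$$\mathcal U-\delta_sM_s\le-\delta M_s+k(E+F+M)$$

on the compact set where $E+F+M\le C\kappa$ and $s_1/2\le M_s\le s_1$. Indeed, for small $\delta$ this holds with $k=0$ when $E+F+M$ is small, and a large $k$ covers the rest of the set.

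Set $z=M_s-s_1/2-k(\delta-\rho\Delta)^{-1}W$. As long as $M_s\le s_1$, we have $\partial_tz-\rho\Delta z+\delta z\le0$ on $\{z>0\}$. Lemma 2.3 gives $z\le0$. By (4.4), this implies $M_s\le3s_1/4$ when $\Gamma$ is large. Since $u$ is bounded on bounded time intervals, $\|M_s(t)\|_\infty$ cannot jump upwards. Hence $\gamma M_s\le\kappa$ for all time. $\square$

### 4.2. The sharp threshold

Let $k^*$ be the infimum of the $k_0$ such that, for all $k\ge k_0$ and all $K$, the law $u=k\mathbf 1_\omega M$ makes the origin globally exponentially stable in $L^1$.

Let $J^*$ be the infimum of the $J$ with the following property. For every $K$ and every $w^0\in L^1\cap L^\infty$, with $M_s^0=0$, some control supported in $\omega$ drives $\|w(t)\|_1$ to zero while releasing at most $J\|w^0\|_1$ males. This control may use full knowledge of $K$ and of the state.

**Corollary 4.3.** *Under (A),*

$$c\,\Gamma\le k^*\le C\,\Gamma\qquad\text{and}\qquad c\,\Gamma\le J^*\le C\,\Gamma .$$

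*Proof.* The upper bounds follow from Theorem 3.1 with $k=k'$ and $q=1$. The lower bounds are Theorem 4.2(ii) and (i). $\square$

The thickness assumption cannot be removed.

**Proposition 4.4.** *Let $\rho>0$ and $K\equiv A\kappa$, and suppose that $\omega$ is not thick. For every $\bar u>0$ there is a datum in $L^1\cap L^\infty$ that persists under all controls $u\le\bar u\mathbf 1_\omega$. In particular $k^*=\infty$.*

*Proof.* For $x\in\Omega(x_0,r)$, $L>r$ and $0<\sigma<T$, (2.2) and (2.4) give

$$(\delta_s-\rho\Delta)^{-1}\mathbf 1_\omega(x)\le\sigma+\frac{e^{-\delta_sT}}{\delta_s}+CTe^{-c(L-r)^2/(\rho T)}+C_{\sigma,T,L,\rho}\frac{|\omega\cap\Omega(x_0,L)|}{V(x_0,L)} .$$

Choose successively $\sigma$, $T$, $L$ and $x_0$ to make this smaller than $\kappa/(\gamma\bar u)$. Lemma 4.1 then applies with $M_s^0=0$. Along the corresponding trajectories $M\le C\kappa$, so the law $k\mathbf 1_\omega M$ is covered by taking $\bar u=Ck\kappa$. $\square$

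**Remark 4.5.** Suppose that $\omega$ misses some ball $\Omega(x_0,r+1)$. On $\Omega(x_0,r)$, (2.4) gives

$$(\delta_s-\rho\Delta)^{-1}\mathbf 1_\omega\le C\int_0^\infty e^{-\delta_ss-c/(\rho s)}\,ds\le Ce^{-c/\sqrt\rho}.$$

The same argument then shows that $k^*\ge ce^{c/\sqrt\rho}$. When the release set has such gaps, both very low and very high mobility are therefore costly.

### 4.3. Homogeneous habitats

Failure is not an effect of a heterogeneous $K$. The next theorem, proved in Appendix B, shows that the closed loop can create its own refuge.

**Theorem 4.6.** *Let $\Omega=\omega=\mathbb R^N$ and $\rho\ge1$. There are $c,A'>0$ with the following property. If $K$ is a constant with $K\ge A'\kappa$, and $\mathcal U$ is continuous with $0\le\mathcal U\le c\,\Gamma(E+F+M)$, then the closed-loop system has a radial steady state in $L^1\cap L^\infty$ with $E,F,M>0$.*

Together with Theorem 3.1, this shows that the threshold (2.6) is also sharp for constant carrying capacities.

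## 5. The backstepping law and explicit conditions

### 5.1. An explicit criterion

In this section $\omega=\Omega$, and constants may depend on $\rho$, $\theta$ and $k$. Let

$$\mathcal R=\frac R{1+\gamma\theta},\qquad \bar\delta=\max\{\mu,\delta_M,\delta_s\},\qquad \mathcal B=\{\gamma\theta M>\kappa+\gamma M_s\}.$$

**Theorem 5.1.** *Let $\theta,k>0$ satisfy*

$$\mathcal R+\frac{\theta\,b\,\bar\delta}{k\,\mu\,\delta_M}\max\{1,\rho\}<1 .\tag{5.1}$$

*There are $C,\lambda>0$ such that every $L^1$ trajectory with $u\ge kB$ on $\mathcal B$ satisfies $\|w(t)\|_1\le Ce^{-\lambda t}\|w^0\|_1$.*

*Proof.* Let $I=\|w^0\|_1$. For $T>1$ and small $\lambda\ge0$, set $[f]=\int_0^Te^{\lambda t}\|f(t)\|_1\,dt$. Integrating the equations gives

$$[E]\le\frac{I+[B]}{\mu-\lambda},\qquad [F]\le\frac{I+a[E]}{\delta_F-\lambda},\qquad [M]\le\frac{I+b[E]}{\delta_M-\lambda}.\tag{5.2}$$

Since $B\le\beta F$, we also have $\|w(t)\|_1\le CI$ for $t\le1$.

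We first gain regularity from the aquatic phase. Let $Q=B\,(E/K-1)_+$. Then $\partial_t(E-K)_+\le-Q-\mu(E-K)_+$, so $[Q]\le I$. Moreover

$$-Q-\mu E\le\partial_tE\le B-\mu E .$$

Thus $E\in W^{1,1}(0,T;L^1)$. Differentiating the formula for $M$ and using (2.3), we get, for $t\ge1$ and any fixed $\delta$,

$$\partial_tM+\delta M=bS_2*(\partial_tE+\delta E)+r_\delta,\qquad \|r_\delta(t)\|_1\le Ce^{-\delta_Mt}I .$$

So $M$ is a strong solution on $[1,T]$ (see [16, Section 4.2]), and $\Delta M=\partial_tM+\delta_MM-bE$ in $L^1$.

Let $P=\partial_t-\rho\Delta+\delta_s$. Eliminating $\Delta M$ gives

$$
\begin{aligned}
PM&=(1-\rho)(\partial_tM+\delta_sM)+\rho\big(bE+(\delta_s-\delta_M)M\big)\\
&=\rho bE+(\delta_s-\delta_M)M-(\rho-1)(\partial_tM+\delta_MM).
\end{aligned}
$$

If $\rho\le1$, use the first line and $\partial_tE+\delta_sE\le B+(\delta_s-\mu)_+E$. If $\rho>1$, use the second line and $-(\partial_tE+\delta_ME)\le Q+(\mu-\delta_M)_+E$. By (5.2),

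$$[\mathbf 1_{t\ge1}(PM)_+]\le CI+\Big(\frac{b\,\Theta}{\mu\delta_M}+O(\lambda)\Big)[B],$$

where

$$\Theta=\begin{cases}(1-\rho)\max\{\mu,\delta_s\}+\rho\max\{\delta_M,\delta_s\}&\text{if }\rho\le1,\\ \max\{\delta_M,\delta_s\}+(\rho-1)\max\{\mu,\delta_M\}&\text{if }\rho>1.\end{cases}$$

In both cases $\Theta\le\bar\delta\max\{1,\rho\}$.

Apply Lemma 2.3 on $[1,T]$ to $z=e^{\lambda t}(\theta M-M_s)$, which solves $(P-\lambda)z=e^{\lambda t}(\theta PM-u)$. Since $\mathcal B\subset\{z>0\}$,

$$[\mathbf 1_{t\ge1}\mathbf 1_{\mathcal B}\,u]\le CI+\theta\,[\mathbf 1_{t\ge1}(PM)_+].$$

On $\mathcal B$ we have $B\le u/k$. Outside $\mathcal B$ we have $B\le\beta F/(1+\gamma\theta)$. Therefore

$$[B]\le CI+\Big(\mathcal R+\frac{\theta b\bar\delta}{k\mu\delta_M}\max\{1,\rho\}+O(\lambda)\Big)[B].\tag{5.3}$$

For small $\lambda>0$ this gives $[B]\le CI$, uniformly in $T$. We conclude with (5.2) and the Duhamel formulas. $\square$

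### 5.2. Application to the backstepping law

Assume $\mathcal R<1$ and $\delta_s\ge\delta_M$, and set $\psi=\gamma\beta(1+R)/(1-\mathcal R)$. The law of [1] is

$$\mathcal U=\frac{\psi FM(\theta M+M_s)^2}{\alpha(\kappa+M+\gamma M_s)(\kappa+(1+\gamma\theta)M)(3\theta M+M_s)}+\theta(\delta_s-\delta_M)M\frac{\theta M+3M_s}{3\theta M+M_s}.\tag{5.4}$$

The ratio $(\theta M+M_s)/(3\theta M+M_s)$ lies in $[1/3,1]$. The ratio $(\theta M+M_s)/(\kappa+M+\gamma M_s)$ lies between $\min\{\theta,1/\gamma\}M/(\kappa+M)$ and $\max\{\theta,1/\gamma\}$. Hence

$$\frac{\psi\min\{\theta,1/\gamma\}}{3\alpha(1+\gamma\theta)}F\Big(\frac M{\kappa+M}\Big)^2\le\mathcal U\le\frac\psi{\alpha\gamma}F+3\theta(\delta_s-\delta_M)M .\tag{5.5}$$

**Corollary 5.2.** *(i) The law (5.4) makes the origin globally exponentially stable in $L^1$, for every trajectory, if*

$$\alpha\max\{1,\rho\}<\frac{\gamma(1+R)\,\mu\,\delta_M}{3(1+2\gamma\theta)\,b\,\bar\delta}.\tag{5.6}$$

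*(ii) Under (A), its restriction to $\omega$ does so in every $L^q$ if $\alpha\Gamma\le c_\theta$.*

*(iii) If $R>1$ and $\min\{1,\alpha\}\,\Gamma\ge C_\theta$, it fails for some continuous $K$.*

*Proof.* On $\mathcal B$ we have $\kappa<\gamma\theta M$. Since $(\theta M+M_s)^2/(3\theta M+M_s)\ge\theta M/3$, we obtain $\mathcal U\ge kB$ there, with

$$k=\frac{\psi\theta}{3\alpha\beta(1+2\gamma\theta)} .$$

For this $k$, condition (5.1) is exactly (5.6). The decay of $M_s$ follows from the upper bound in (5.5). Statements (ii) and (iii) follow from (5.5) and Theorems 3.1 and 4.2(ii). $\square$

For the parameters of [1, Table 1], with $\gamma=1$ and $\theta=75$, one has $R=61.25$, and the right-hand side of (5.6) exceeds $0.359$. The three runs of [1, Table 2] have $(\rho,\alpha)=(0.5,0.25)$, $(0.5,0.025)$ and $(0,0.25)$. All of them satisfy (5.6). By (iii), however, for every fixed $(\theta,\alpha)$ the law fails on some large disc when $\rho$ is large.

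### 5.3. A law with memory

The obstruction of Theorem 4.2(iii) disappears if each site remembers its past counts.

**Proposition 5.3.** *Let $\Omega$ be bounded and $N\le3$. Whatever the parameters of (2.1), the law*

$$u(t,x)=F(t,x)\int_0^tF(s,x)\,ds$$

*drives every $L^1$ trajectory to zero in $L^1$, with a finite total release.*

*Proof.* Choose $\theta$ and $k$ satisfying (5.1), and let $Z=\int_0^tF$. Where $Z\ge k\beta$ we have $u\ge kB$. The integral of $B$ over $\{Z<k\beta\}$ is at most $k\beta^2|\Omega|$. So (5.3) holds for $\lambda=0$ with this extra term on the right. Therefore $B\in L^1((0,\infty)\times\Omega)$ and $\|w(t)\|_1\to0$.

Since $\|e^{t\Delta}\|_{L^1\to L^2}$ is bounded by a multiple of $1+t^{-N/4}$,

$$Z(\infty)=(\delta_F-d\Delta)^{-1}\Big(F^0+a\int_0^\infty E\,dt\Big)\in L^2(\Omega).$$

Thus $\iint u=\frac12\|Z(\infty)\|_2^2<\infty$, and $\|M_s(t)\|_1\to0$. $\square$

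## 6. Conclusion and perspectives

The dilution factor $\Gamma$ governs both the gain of a pointwise law and the worst-case cost of any eradication strategy. When releases are made everywhere, sterile males that are slower than wild males do not change the order of either quantity. Faster ones raise both, by a factor of order $\rho/\log\rho$ in large planar habitats.

Our thresholds are sharp only up to constant factors, and the exact limit of $k^*/\Gamma$ as $\rho\to\infty$, if it exists, is not determined here. We also do not know whether the steady states of Theorem 4.6 can be stable. The uniqueness question of [1] for merely integrable data remains open, although our stability estimates hold for every solution.

## Appendix A. Proof of Lemma 4.1

Fix $\varepsilon\in(0,1)$ with $R(1-\varepsilon)^4\ge1$, and write $V_0=V(x_0,1)$.

**Step 1: the profile.** Let $\mathcal G=\int_\sigma^T\delta_Fe^{-\delta_F\tau}e^{d\tau\Delta}\,d\tau$, where $0<\sigma<T$ are chosen so that $\mathcal G1\ge1-\varepsilon/2$. For $f=(1-|x-x_0|/r)_+$, (2.4) gives $\mathcal Gf\ge(1-\varepsilon/2)f-C/r$. By doubling, $\int f\le4C_\Omega\int f^2$. We can therefore fix $r$, independent of $x_0$, such that $\int f\,\mathcal Gf\ge(1-\varepsilon)\int f^2$.

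On $D\times D$ the kernel of $\mathcal G$ is symmetric and lies between $c/V_0$ and $C/V_0$. So $\mathbf 1_D\mathcal G\mathbf 1_D$ is compact on $L^2(D)$. Its largest eigenvalue is at least $1-\varepsilon$ and has a nonnegative eigenfunction $\phi$. The kernel bounds allow us to normalize $\phi$ so that $c\le\phi\le1$ on $D$. We extend $\phi$ by zero.

Let $\underline E=A_1\kappa\phi$, and denote the datum (4.1) by $(\underline E,\underline F,\underline M)$. On $D$,

$$\underline F\ge(1-\varepsilon)\frac a{\delta_F}\underline E,\qquad \min\{\underline F,\underline M\}\ge cA_1\kappa ,$$

with $c$ independent of $A_1$. Fix $A_1\ge1$ so large that $\underline M/(4\kappa+\underline M)\ge1-\varepsilon$ on $D$, and set $A=A_1/\varepsilon$.

**Step 2: the deficit stays small.** Let $n=(\underline E-E)_+$, so that $0\le n\le A_1\kappa\mathbf 1_D$ and $n(0)=0$. The Duhamel formulas give

$$F\ge\underline F-aS_1*n,\qquad M\ge\underline M-bS_2*n .$$

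Suppose that $\|n(t)\|_1\le c_1A_1\kappa V_0$ on $[0,t_1]$. Splitting the time integral at $\tau_0$ and using (2.2), we find

$$S_i*n\le A_1\kappa(\tau_0+C_{\tau_0}c_1)\qquad\text{on }[0,t_1]\times D,\quad i=1,2 .$$

Fix $\tau_0$ and then $c_1$ so small that this implies $F\ge(1-\varepsilon)\underline F$ and $M\ge\underline M/2$ there. We also take $c_1$ small enough that $c_1A_1\kappa V_0\le\frac12\|\underline E\|_1$.

Let $\zeta=(\gamma M_s-\kappa)_+$. On $[0,t_1]\times D$,

$$\frac M{\kappa+M+\gamma M_s}\ge\frac M{2\kappa+M}\Big(1-\frac\zeta\kappa\Big)_+\ge(1-\varepsilon)\Big(1-\frac\zeta\kappa\Big)_+ .$$

Where $E<\underline E$ we also have $1-E/K\ge1-\varepsilon$, and hence

$$B\,(1-E/K)\ge\mu R(1-\varepsilon)^4\,\underline E\,(1-\zeta/\kappa)_+\ge\mu\underline E\,(1-\zeta/\kappa).$$

It follows that $\partial_tn\le\mu A_1\zeta\mathbf 1_D$. With $c_0=c_1/(2\mu)$, (4.2) yields $\|n(t)\|_1\le\frac12c_1A_1\kappa V_0$ on $[0,t_1]$. Since $\|n(t)\|_1$ is continuous, this bound holds for all time. Thus $\int_DE(t)\ge\frac12\|\underline E\|_1$ for all $t$. $\square$

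## Appendix B. Proof of Theorem 4.6

Let $\mathcal G_i=(1-\ell_i^2\Delta)^{-1}$, with $\ell_1^2=d/\delta_F$, $\ell_2^2=1/\delta_M$ and $\ell_3^2=\rho/\delta_s$. Their kernels $G_i$ are positive, radially decreasing and have integral one. Set

$$v=\frac{bE}{\delta_M\kappa},\qquad s=\frac{\gamma M_s}\kappa,\qquad f=\mathcal G_1v,\qquad m=\mathcal G_2v,\qquad \varepsilon=\frac{\delta_M\kappa}{bK}.$$

The steady states are the solutions of

$$v=\frac{Rfg}{1+\varepsilon Rfg},\qquad g=\frac m{1+m+s},\qquad s=\mathcal G_3U,\tag{B.1}$$

where $U$ is a continuous function of $(v,f,m,s)$ with $0\le U\le Ck(v+f+m)$, and $k=c\Gamma$.

Let $X=L^1\cap C_0(\mathbb R^N)$, with norm $\|\cdot\|_1+\|\cdot\|_\infty$. Let $\mathcal C\subset X$ be the cone of nonnegative, radial, nonincreasing functions. We regard (B.1) as a perturbation of

$$v=\mathcal T_0v:=\frac{Rfm}{1+m}.$$

On bounded subsets of $\mathcal C$, the functions $f$ and $m$ are uniformly Lipschitz and bounded by $C(1+|x|)^{-N}$. Hence $\mathcal T_0:\mathcal C\to\mathcal C$ is completely continuous. For Lipschitz $v\in\mathcal C\setminus\{0\}$ and $x_1>0$, with $\bar y$ the reflection of $y$ in $\{y_1=0\}$,

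$$-\partial_1\mathcal G_iv(x)=\int_{y_1>0}\big(G_i(x-y)-G_i(x-\bar y)\big)(-\partial_1v)(y)\,dy>0 .\tag{B.2}$$

We also use the following fact.

**(P)** If $c_1,c_2\ge0$ and $c_1+c_2>1$, then no sufficiently large ball carries positive functions $V_1,V_2$ with $(1-\ell_i^2\Delta)V_i\ge c_1V_1+c_2V_2$ for $i=1,2$.

To see this, test against the first Dirichlet eigenfunction of the ball, with eigenvalue $\lambda_1$. Combining the two inequalities with weights $c_1$ and $c_2$ gives $c_1+c_2\le1+\lambda_1\max\{\ell_1^2,\ell_2^2\}$, which fails for large balls.

**Step 1: an a priori bound.** Let $\varphi=(1-|x|)_+$. We claim that there is $\Lambda>1$ such that

$$v\in\mathcal C\setminus\{0\},\quad t\ge0,\quad v=\mathcal T_0v+t\varphi\quad\Longrightarrow\quad\|v\|_X+t<\Lambda .$$

Let $m_*=1/(R-1)$, so that $Rm_*/(1+m_*)=1$, and let $0<\delta\le m_*/2$. By (P) with $(V_1,V_2)=(f,m)$ and $c_2=0$, there is $r_1(\delta)\ge1$ such that $m\le m_*+\delta$ for $|x|\ge r_1(\delta)$.

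Taking $\delta=m_*/2$ and using the positivity of $G_2$, we get $\int_{|x|<1}v\le C$. Hence $t\le C$, and $v\le C$ for $|x|\ge1$. Iterating $v\le R\mathcal G_1v+C$ gives $v\le R^N\mathcal G_1^Nv+C$. The kernel of $\mathcal G_1^N$ is bounded and integrable, so $\|v\|_\infty\le C$.

Next, $m\le\Lambda'f+C\|(G_2-\Lambda'G_1)_+\|_1$ for every $\Lambda'>0$, and the last norm tends to zero as $\Lambda'\to\infty$. So there is $c_*>0$ such that $f\ge c_*$ wherever $m\ge m_*/2$. Fix $\delta$ so small that

$$c_1=\frac{R(m_*-\delta)}{1+m_*-\delta}<1\qquad\text{and}\qquad c_2=\frac{Rc_*}{(1+m_*+\delta)^2}$$

satisfy $c_1+c_2>1$.

By (B.2), $V_1=-\partial_1f$ and $V_2=-\partial_1m$ are positive for $x_1>0$. Where, in addition, $|m-m_*|\le\delta$, differentiating the equation gives

$$(1-\ell_i^2\Delta)V_i=-\partial_1v\ge c_1V_1+c_2V_2 .$$

By (P), the annulus $\{|m-m_*|\le\delta\}$ has bounded width. Thus $m<m_*-\delta$ for $|x|\ge r_2$, for some constant $r_2\ge1$. There $v\le c_1f$, so $\int v\le C+c_1\int v$. This proves the claim.

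**Step 2: the index.** We use the fixed point index on closed convex sets, with its standard homotopy, additivity and permanence properties [5]. Since $\|\mathcal T_0v\|_X\le R\|v\|_X^2$, the index of $\mathcal T_0$ in $\mathcal C$ on $\{\|v\|_X<1/(2R)\}$ is $1$. By Step 1 and the homotopy $\mathcal T_0+t\varphi$, its index on $\{\|v\|_X<\Lambda\}$ is $0$. So its index on

$$\mathcal O=\{v\in\mathcal C:\ 1/(2R)<\|v\|_X<\Lambda\}$$

is $-1$. By compactness, $\inf_{\partial\mathcal O}\|v-\mathcal T_0v\|_X>0$.

**Step 3: the perturbation.** For $\zeta\in(0,1)$, let $\mathcal S$ be the set of radial Lipschitz functions with $0\le s\le\zeta$ and $|s'(r)|\le\zeta\min\{1,r\}$. It is convex, and compact for the norm $\sup|s(x)|/(1+|x|)$.

The function $g$ need not be monotone, so we replace it by $\hat g(x)=\sup_{|y|\ge|x|}g(y)$. Define

$$\mathcal T(v,s)=\frac{Rf\hat g}{1+\varepsilon Rf\hat g}\in\mathcal C,\qquad \Sigma(v,s)=\mathcal G_3U .$$

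The function $\hat g$ is uniformly Lipschitz and lies between $(1-\zeta)m/(1+m)$ and $m/(1+m)$. Hence $\mathcal T$ is continuous and compact on $\overline{\mathcal O}\times\mathcal S$, and

$$\|\mathcal T-\mathcal T_0\|_X\le C(\zeta+\varepsilon).$$

Since $\|U\|_X\le Ck$, $\rho\ge1$ and $\Gamma\le C\rho$,

$$\|\Sigma\|_\infty\le Ck\int_0^\infty e^{-\delta_s\tau}\min\{1,(\rho\tau)^{-N/2}\}\,d\tau\le\frac{Ck}\Gamma,\qquad \|\Delta\Sigma\|_\infty\le\frac{Ck}\rho\le\frac{Ck}\Gamma .$$

For a radial function these bounds imply $|\Sigma'(r)|\le C(k/\Gamma)\min\{1,r\}$. So $\Sigma$ maps continuously into $\mathcal S$ when $k/\Gamma$ is small compared with $\zeta$.

For small $\zeta$ and $\varepsilon$, the homotopy $\big((1-\tau)\mathcal T_0+\tau\mathcal T,\ \tau\Sigma\big)$, $0\le\tau\le1$, has no fixed point on $\partial\mathcal O\times\mathcal S$. The index of $(\mathcal T,\Sigma)$ on $\mathcal O\times\mathcal S$ is therefore $-1$, and it has a fixed point $(v,s)$ there.

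**Step 4: $\hat g=g$ at the fixed point.** It suffices to prove that

$$-m'(r)\ge c'\min\{1,r\}\,m(r),\tag{B.3}$$

with $c'>0$ independent of $\zeta$ and $\varepsilon$. Indeed, for $\zeta\le c'$ this makes $m/(1+s)$ nonincreasing, and hence $g$ too.

We have $v\le Rfm$ and $\|v\|_X\le\Lambda$. Choose a constant $r_3\ge1$ such that $v,f\le1/(2R)$ for $|x|\ge r_3$. In that region $-\ell_2^2\Delta m+m/2\le0$. For $r\ge r_3$, comparison with $m(r)e^{-(|x|-r)/(\sqrt2\ell_2)}$ on $\{|x|\ge r\}$ gives (B.3).

Now let $r\le r_3$. From $v(0)\le Rf(0)m(0)\le Rv(0)m(0)$ we get $m(0)\ge1/R$. Hence $\int G_2\,(v-v(r_3))_+\ge1/(2R)$. Since $v\le\Lambda$ and $G_2$ is integrable, this implies $\int(v-v(r_3))_+\ge c$.

As a superposition of Gaussians, $G_2(z)$ is a function of $|z|^2$ whose derivative is at most $-c$ on $(0,4r_3^2]$. So for $x=(r,0,\dots,0)$, $|y|\le r_3$ and $y_1>0$,

$$G_2(x-y)-G_2(x-\bar y)\ge c\,r\,y_1 .$$

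By (B.2) and an integration by parts,

$$-m'(r)\ge c\,r\int_{|y|<r_3,\ y_1>0}y_1(-\partial_1v)\,dy=\frac{c\,r}2\int(v-v(r_3))_+\ge c''r .$$

Since $m\le\Lambda$, (B.3) follows. Thus $(v,s)$ solves (B.1). Finally, $v\ne0$ implies $f,m,v>0$, and $s=\mathcal G_3U\in L^1\cap L^\infty$. $\square$

## References

[1] K. Agbo Bidi, L. Almeida, J.-M. Coron, *Feedback stabilization for a spatial-dependent Sterile Insect Technique model with Allee Effect*, arXiv:2502.03898.

[2] K. Agbo Bidi, L. Almeida, J.-M. Coron, *Global stabilization of a Sterile Insect Technique model by feedback laws*, J. Optim. Theory Appl. 204 (2025).

[3] L. Almeida, J. Estrada, N. Vauchelet, *The sterile insect technique used as a barrier control against reinfestation*, arXiv:2005.11944.

[4] L. Almeida, A. Léculier, N. Nguyen, N. Vauchelet, *Rolling carpet strategy to reduce mosquito populations in two-dimensional space*, arXiv:2511.03447.

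[5] H. Amann, *Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces*, SIAM Rev. 18 (1976).

[6] P.-A. Bliman, *Basic offspring number and robust feedback design for the biological control of vectors by sterile insect release technique*, arXiv:2410.23729.

[7] P.-A. Bliman, D. Cardona-Salgado, Y. Dumont, O. Vasilieva, *Implementation of control strategies for sterile insect techniques*, Math. Biosci. 314 (2019).

[8] P.-A. Bliman, N. Nguyen, N. Vauchelet, *Efficacy of the Sterile Insect Technique in the presence of inaccessible areas: a study using two-patch models*, arXiv:2403.20069.

[9] E. B. Davies, *Non-Gaussian aspects of heat kernel behaviour*, J. London Math. Soc. 55 (1997).

[10] M. Egidi, I. Veselić, *Sharp geometric condition for null-controllability of the heat equation on $\mathbb R^d$ and consistent estimates on the control cost*, arXiv:1711.06088.

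[11] O. E. Escobar-Lasso, S. Frei, R. Racke, O. Vasilieva, *Analysis and numerical simulation of a spatio-temporal Ricker-type model for the control of Aedes aegypti mosquitoes with Sterile Insect Techniques*, arXiv:2603.24460.

[12] A. Gierer, H. Meinhardt, *A theory of biological pattern formation*, Kybernetik 12 (1972).

[13] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet heat kernels in inner uniform domains*, Astérisque 336 (2011).

[14] S. Huang, G. Wang, M. Wang, *Characterizations of stabilizable sets for some parabolic equations in $\mathbb R^n$*, arXiv:2006.10446.

[15] A. Léculier, N. Nguyen, *A control strategy for Sterile Insect Techniques using exponentially decreasing releases to avoid the hair-trigger effect*, arXiv:2211.07701.

[16] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

[17] K.-T. Sturm, *Analysis on local Dirichlet spaces III. The parabolic Harnack inequality*, J. Math. Pures Appl. 75 (1996).
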